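\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Strong localization of helical vortex filaments with arbitrary radii}
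\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider helical Euler flows without swirl whose vorticity is initially supported in tubes of radius $\eps$ around $N$ helices, with no prescribed profile. For helices of pairwise distinct radii, Donati, Lacave and Miot proved that most of the vorticity follows the binormal flow and that its support is confined in the radial direction. We remove the assumption on the radii. For arbitrary circulations, the binormal law holds up to the first collision, with an error $\mathcal O(1/|\ln\eps|)$. Neither this time nor this rate can be improved in general. The radial confinement is improved from $|\ln\eps|^{-1/4+o(1)}$ to $\ln|\ln\eps|/|\ln\eps|$. We also confine the support in the direction of the movement: all the vorticity stays within $\mathcal O(1/|\ln\eps|)$ of the moving helices. This holds for all data on a rescaled time interval independent of $\eps$, and up to the first collision when the cores have nearly maximal energy.
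\end{abstract}

\section{Introduction}

This paper concerns the persistence of thin helical vortex tubes in an ideal fluid, when nothing is prescribed about the distribution of vorticity inside the tubes.

The velocity $U$ and the pressure $P$ of the fluid in a domain $\Omega\subset\R^3$ solve
\begin{equation}\label{eq:E}\tag{E}
\partial_tU+(U\cdot\nabla)U=-\nabla P,\qquad \div U=0,\qquad U\cdot n=0\ \text{ on }\partial\Omega .
\end{equation}
A formal computation going back to Da Rios \cite{DaRios} predicts that a vortex tube of radius $\eps$ and circulation $\gamma$ around a curve $\chi$, parametrized by arc length $s$, moves by the binormal flow
\begin{equation}\label{eq:BF}\tag{BF}
\partial_t\chi=\frac{\gamma}{4\pi}|\ln\eps|\;\partial_s\chi\times\partial_{ss}\chi .
\end{equation}
The vortex filament conjecture asserts that the tube holds together and follows this law for some time. It has a weak form, in which most of the circulation stays near the curve, and a strong form, in which the whole support of the vorticity does. Both are open for general curves. Jerrard and Seis \cite{JSeis} derived \eqref{eq:BF} conditionally on concentration.

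For helices, special solutions have been constructed by D\'avila, del Pino, Musso and Wei \cite{DDMW}, and then in \cite{CaoWan,GM,AMY} among others. General data were treated by Donati, Lacave and Miot \cite{DLM}, following the work of Butt\`a, Cavallaro and Marchioro on vortex rings \cite{BCM} and of Hientzsch, Lacave and Miot on lakes \cite{HLM}. These three papers prove the weak form of the conjecture, and confine the support only across the direction of motion. This confinement is what keeps the vortices apart, so the helices of \cite{DLM} must have pairwise distinct radii.

For a single helix in $\R^3$, Guo and Zhao \cite{GZ} proved the weak form on a longer time scale. For a single ring, Guo, Jeong and Zhao \cite{GJZ} proved it for all times, and showed that rings thicker than $C/|\ln\eps|$ shed a tail. Cao, Fan, Qin and Wan \cite{CFQW}, following \cite{BCM2}, confined the support in all directions for helices at mutual distances of order $1/|\ln\eps|$, during a time in which they travel a distance $\mathcal O(1/|\ln\eps|)$.

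\medskip

We have two objectives: to allow arbitrary radii, and to prove the strong form of the conjecture for general data while the helices travel a distance of order one.

\medskip

We work in the framework of \cite{DLM}. Fix $h>0$ and a bounded, simply connected domain $\cU\subset\R^2$ with $C^{1,1}$ boundary. Let $R_\theta$ be the planar rotation of angle $\theta$, and let $\Omega=\{(R_\theta x,h\theta):x\in\cU,\ \theta\in\R\}$. A helical flow without swirl in $\Omega$ has vorticity
\[
\curl U=\frac1h\,\omega\big(R_{-x_3/h}(x_1,x_2),t\big)\,(-x_2,x_1,h).
\]
By \cite{ET}, after multiplying time by $|\ln\eps|$, Equation \eqref{eq:E} reduces to
\begin{equation}\label{eq:2D}
\partial_t\omega^\eps+\frac{1}{|\ln\eps|}v^\eps\cdot\nabla\omega^\eps=0,\qquad v^\eps=\nabla^\perp\Psi^\eps,\qquad \div(K\nabla\Psi^\eps)=\omega^\eps\ \text{ in }\cU,\qquad \Psi^\eps=0\ \text{ on }\partial\cU,
\end{equation}
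where $(x_1,x_2)^\perp=(-x_2,x_1)$ and $K(x)=I_2-\dfrac{x\otimes x}{|x|^2+h^2}$. Given points $z_{i,0}\in\cU$, numbers $\gamma_i\neq0$ and $M_0>0$, we take the same initial data as \cite{DLM}:
\begin{equation}\label{hyp}
\left\{\begin{aligned}
&\omega_0^\eps=\sum_{i=1}^N\omega_{i,0}^\eps,\qquad \supp\omega_{i,0}^\eps\subset B(z_{i,0},\eps),\qquad |\omega_0^\eps|\le M_0\eps^{-2},\\
&\omega_{i,0}^\eps\text{ has a definite sign and }\int\omega_{i,0}^\eps=\gamma_i .
\end{aligned}\right.
\end{equation}
We write $\omega_i^\eps$ for the transport of $\omega_{i,0}^\eps$ by the flow. The helices moving by \eqref{eq:BF} correspond to the points
\[
z_i(t)=R_{\nu_it}\,z_{i,0},\qquad \nu_i=-\frac{\gamma_i}{4\pi h\sqrt{|z_{i,0}|^2+h^2}} .
\]
Let $T_*\in(0,+\infty]$ be the first time at which two of these points meet or one of them reaches $\partial\cU$.

Our last definition measures how far a core is from maximizing the energy among its rearrangements. Let $A_z=(\det K(z))^{1/4}K(z)^{-1/2}$, a symmetric matrix with determinant one. For $f\ge0$ with symmetric decreasing rearrangement $f^*$, set
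\[
\cD_z(f)=\iint\ln|A_z(x-y)|\,f(x)f(y)\,\dd x\dd y-\iint\ln|x-y|\,f^*(x)f^*(y)\,\dd x\dd y .
\]
The \emph{defect} of the $i$-th vortex is $D_i=\limsup_{\eps\to0}\cD_{z_{i,0}}(|\omega_{i,0}^\eps|)$. It is always finite: by Lemma~\ref{lem:riesz},
\begin{equation}\label{eq:Dbound}
0\le D_i\le\gamma_i^2\ln\big(2\|A_{z_{i,0}}\|\big)+\tfrac\pi2M_0|\gamma_i| .
\end{equation}

Our main result is the following.

\begin{theo}\label{theo:main}
Let $z_{1,0},\dots,z_{N,0}$ be distinct points of $\cU$, let $\gamma_i\in\R^*$, and let $\omega^\eps$ be the solution of \eqref{eq:2D} with data satisfying \eqref{hyp}. For every $T\in(0,T_*)$ there are $C_T,\eps_T>0$ such that the following holds for $\eps\le\eps_T$ and $t\in[0,T]$.
\begin{itemize}
\item[$(i)$] Weak localization: with $B_i(t)=B\big(z_i(t),C_T/|\ln\eps|\big)$,
\[
\sum_{i=1}^N\Big|\gamma_i-\int_{B_i(t)}\omega^\eps(x,t)\,\dd x\Big|+\int_{\cU\setminus\bigcup_iB_i(t)}|\omega^\eps(x,t)|\,\dd x\le\frac{C_T}{|\ln\eps|}.
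\]
\item[$(ii)$] Strong localization near the arcs already travelled:
\[
\supp\omega^\eps(\cdot,t)\subset\Big\{x:\ \dist\Big(x,\bigcup_{i=1}^Nz_i([0,t])\Big)\le C_T\frac{\ln|\ln\eps|}{|\ln\eps|}\Big\}.
\]
\item[$(iii)$] Strong localization in all directions: there is $c>0$, depending only on $h$, $\cU$ and the $\gamma_i$, such that if
\begin{equation}\label{eq:small}
T\,\max_i|z_{i,0}|^2D_i\le c,
\end{equation}
then for every $i$
\[
\supp\omega_i^\eps(\cdot,t)\subset B\Big(z_i(t),\frac{C_T}{|\ln\eps|}\Big).
\]
In this case we also have $\displaystyle\limsup_{\eps\to0}\ \sup_{t\le T}\ |\ln\eps|\,\diam\supp\omega_i^\eps(\cdot,t)\le\sqrt{TD_i/c}$.
\end{itemize}
\end{theo}

In \cite[Theorem 1.1]{DLM} the radii $|z_{i,0}|$ are distinct and the points lie in a disk $B(0,R_\cU)\subset\cU$, so that $T_*=\infty$. That theorem gives a mass error $1/\ln|\ln\eps|$, an error $|\ln\eps|^{-1/2}$ on the centers, and a radial confinement $|\ln\eps|^{-\kappa}$ for $\kappa<1/4$. Parts $(i)$ and $(ii)$ improve all three. The rate in $(i)$ is the one found for a single ring in \cite{GJZ}. Our theorem also covers polygons of identical helices for all $T$, with or without a central filament and with no symmetry of the data, as soon as their circle lies in $\cU$. In Section~\ref{sec:end} we show that the radius $1/|\ln\eps|$ in $(i)$ is optimal and that $(i)$ can fail immediately after $T_*$. For distinct radii, we also extend the weak localization to times $t=o(|\ln\eps|^{1/2})$.

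By \eqref{eq:Dbound}, part $(iii)$ applies to \emph{all} data satisfying \eqref{hyp} on an interval $[0,T_0]$ independent of $\eps$. On this interval $\curl U$ is supported in tubes of radius $\mathcal O(1/|\ln\eps|)$ around helices moving by \eqref{eq:BF}, which is the strong form of the conjecture. To our knowledge this is new even for $N=1$. If the defects vanish, $(iii)$ holds for every $T<T_*$. This is the case when each $|\omega_{i,0}^\eps|$ is a non-increasing function of $|A_{z_{i,0}}(x-z_{i,0})|$, and for all perturbations of such data, within the class \eqref{hyp}, that tend to zero in $L^1$. We do not know whether condition \eqref{eq:small} can be removed, nor whether the factor $\ln|\ln\eps|$ in $(ii)$ is needed.

\medskip

The proof has three steps. For $(i)$ we use the classical fact that energy forces concentration \cite{Tur,BCM0}. We do not try to separate the supports of vortices of the same sign. We cut the total vorticity off around the points $z_i(t)$ and control the exchanges of mass by a Gronwall argument, in the spirit of the analysis of Gross--Pitaevskii vortices \cite{JSmets}. Next, the vorticity outside the cores has mass $\mathcal O(1/|\ln\eps|)$, and its self-interaction is quadratic in this mass. We therefore replace the linear iteration of \cite{BCM,DLM} by an iteration of De Giorgi type, which bounds the support with no logarithmic loss and gives $(ii)$. Retaining a quadratic structure, in an inequality for moments, is also how Cao, Fan and Wang \cite{CFW} removed the logarithm from the planar confinement estimate. Finally, in the frame of a core the streamlines are closed up to a distance of order $1/|\ln\eps|$, and we prove $(iii)$ by using them as barriers. The mass available to push particles across them is bounded by the defect, which we show to be almost conserved. Meyer \cite{Meyer} used this kind of defect to confine nearly circular planar vortices; see also \cite{CaoWang}.

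Section~\ref{sec:frame} collects the properties of the Biot--Savart law. In Section~\ref{sec:red} we gather the vortices into groups of one sign, which are studied in Section~\ref{sec:groups}. Section~\ref{sec:single} contains the localization in all directions. In Section~\ref{sec:end} we conclude and prove the complements announced above.

\medskip

\emph{Remarks on notation.} We set $L=|\ln\eps|$, drop the superscript $\eps$, and always take $\eps$ small enough. We write $\iint f\,\omega\omega$ for $\iint f(x,y)\omega(x,t)\omega(y,t)\,\dd x\dd y$, and similarly for other densities. The constants $C$ and the symbols $\mathcal O$ and $o$ (as $\eps\to0$) are uniform in space and time, but may depend on $T$ and on the family of data. The constants $C_*$ depend only on $h$, $\cU$ and the $\gamma_i$.

\section{The helical symmetry framework}\label{sec:frame}

\subsection{Known facts on the two-dimensional system}

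For bounded data, \eqref{eq:2D} has a unique global bounded weak solution \cite{ET}. Its velocity is bounded and log-Lipschitz, and $\omega$ is transported by a measure-preserving flow, see \cite[Section 2.1]{DLM}. In particular $v$ is continuous and the trajectories are $C^1$. If $\omega'$ is a sum of some of the $\omega_i$ and $\phi$ is $C^1$, then
\begin{equation}\label{eq:transport}
\ddt\int\phi\,\omega'=\int\Big(\partial_t\phi+\frac1Lv\cdot\nabla\phi\Big)\omega' .
\end{equation}
We set
\[
a(x)=\alpha(|x|^2),\qquad \alpha(s)=\frac{\sqrt{s+h^2}}{2\pi h},\qquad\text{so that}\qquad \dot z_i=-\frac{\gamma_i}{2}\nabla^\perp a(z_i),\qquad \nu_i=-\gamma_i\alpha'(|z_i|^2).
\]
We rely on the following expansion of the Green function.

\begin{prop}[{\cite[Lemma 2.4 and Proposition 2.5]{DLM}}]\label{prop:green}
Let $\rho(s)=\exp\int_0^s\frac{\dd u}{2h(h+\sqrt{u+h^2})}$. The map $\cT(x)=\rho(|x|^2)x$ is a diffeomorphism of $\R^2$, and $\Diff\cT(x)=\rho(|x|^2)K(x)^{-1/2}$. For $\omega\in L^\infty_c(\cU)$, the solution $\Psi\in H^1_0(\cU)$ of $\div(K\nabla\Psi)=\omega$ is $\Psi(x)=\int\cG(x,y)\omega(y)\,\dd y$, where
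\[
\cG=G+S,\qquad G(x,y)=\sqrt{a(x)a(y)}\,\ln|\cT(x)-\cT(y)| .
\]
The function $S$ is symmetric, and $S(\cdot,y)\in\bigcap_{p<\infty}W^{2,p}(\cU)$ solves
\[
\div\big(K\nabla S(\cdot,y)\big)=-\sqrt{a(y)}\,\ln|\cT(\cdot)-\cT(y)|\,\div(K\nabla\sqrt a)\ \text{ in }\cU,\qquad S(\cdot,y)=-G(\cdot,y)\ \text{ on }\partial\cU .
\]
\end{prop}

In the last problem, the source depends continuously on $y\in\cU$ in every $L^p$, $p<\infty$, and $G(\cdot,y)$ depends continuously on $y$ in $C^2$ near $\partial\cU$. By the $W^{2,p}$ estimates \cite[Theorem 9.15 and Lemma 9.17]{GT}, $S$ and $\nabla_xS$ are jointly continuous. By symmetry, $S\in C^1(\cU\times\cU)$.

\begin{lemme}\label{lem:energy}
Let $\omega'$ be a sum of some of the $\omega_i$, and let $v'=\int\nabla_x^\perp\cG(\cdot,y)\omega'(y)\,\dd y$. As long as $\omega$ is supported in a compact subset of $\cU$,
\[
\ddt\iint\cG\,\omega'\omega'=\frac2L\iint(v-v')(x)\cdot\nabla_x\cG(x,y)\,\omega'\omega' .
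\]
In particular $\iint\cG\,\omega\omega$ is constant.
\end{lemme}

\begin{proof}
Write the double integral in Lagrangian variables. For fixed $\eps$, the derivative of $\cG$ along two distinct trajectories is bounded by a constant divided by their distance. This bound is integrable, since the flow preserves the measure and $\omega'$ is bounded. Fubini's theorem and the symmetry of $\cG$ give the formula with $v$ in place of $v-v'$. Finally, $v'$ is orthogonal to $\int\nabla_x\cG(\cdot,y)\omega'(y)\,\dd y$.
\end{proof}

\subsection{Decomposition of the Biot--Savart kernel}

We have
\begin{equation}\label{eq:k}
\nabla_x^\perp G(x,y)=\frac{\nabla^\perp a(x)}{2a(x)}G(x,y)+k(x,y),\qquad k(x,y)=\sqrt{a(x)a(y)}\Big(\Diff\cT(x)\frac{\cT(x)-\cT(y)}{|\cT(x)-\cT(y)|^2}\Big)^\perp .
\end{equation}
Since $\cT$ commutes with rotations and $a$ is radial,
\begin{equation}\label{eq:rot}
(x^\perp\cdot\nabla_x+y^\perp\cdot\nabla_y)G(x,y)=0 .
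\end{equation}
On a fixed disk containing $\cU$, the map $\cT$ is smooth and bi-Lipschitz, and $a\ge1/(2\pi)$ is smooth. On this disk we thus have
\begin{equation}\label{eq:kbounds}
|k|+|\nabla_xG|\le\frac{C_*}{|x-y|},\qquad|\nabla_y\nabla_xG|\le\frac{C_*}{|x-y|^2},\qquad|k(x,y)+k(y,x)|\le C_* .
\end{equation}
Hence, for every Lipschitz vector field $Y$,
\begin{equation}\label{eq:sym}
|Y(x)\cdot k(x,y)+Y(y)\cdot k(y,x)|\le C_*\big(\|Y\|_\infty+\operatorname{Lip}Y\big).
\end{equation}
We shall also use the truncated logarithm
\[
\ell(x,y)=\min\Big(L,\ \ln^+\frac1{|x-y|}\Big)\in[0,L].
\]
As $\sqrt{a(x)a(y)}=a(x)+\mathcal O(|x-y|)$ and $|\omega|\le M_0\eps^{-2}$, we have
\begin{equation}\label{eq:ell}
|G(x,y)+a(x)\ell(x,y)|\le C_*\Big(1+\ln^+\frac{\eps}{|x-y|}\Big),\qquad\int\Big(\ln^+\frac\eps{|x-y|}\Big)^p|\omega(y)|\,\dd y\le C\quad(p=1,2).
\end{equation}
Finally, $\ell\le L/2$ when $|x-y|\ge\sqrt\eps$, so that in $\cU$
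\begin{equation}\label{eq:xy}
|x-y|\le\sqrt\eps+C\,\frac{L-\ell(x,y)}{L}.
\end{equation}

\section{Reduction of the problem to groups of vortices of one sign}\label{sec:red}

Fix $T<T_*$. The connected components of $\bigcup_iz_i([0,T])$ define a partition of $\{1,\dots,N\}$ into \emph{groups}. For a group $I$ we set $\Gamma_I=\bigcup_{i\in I}z_i([0,T])$ and $\omega_I=\sum_{i\in I}\omega_i$. Each $\Gamma_I$ is contained in a circle centered at $0$, or is the point $0$. Before the first collision, a vortex can only enter the wake of vortices of its own sign:

\begin{lemme}
All the $\gamma_i$, $i\in I$, have the same sign $\sigma_I\in\{-1,1\}$.
\end{lemme}

\begin{proof}
Otherwise $z_i(s)=z_j(s')$ for some $s,s'\in[0,T]$ and some $i,j$ with $\nu_i<0<\nu_j$. The two points move on the same circle, whose radius is positive since $z_{i,0}\ne z_{j,0}$. Their angles satisfy $\theta_j(s')-\theta_i(s)=2\pi n$ for some integer $n$. As $\theta_j$ increases and $\theta_i$ decreases, $(\theta_j-\theta_i)(0)\le2\pi n\le(\theta_j-\theta_i)(T)$. So $z_i(t)=z_j(t)$ for some $t\le T$, contradicting $T<T_*$.
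\end{proof}

Choose $\delta>0$ such that the sets $\Gamma_I$ are at distance at least $8\delta$ from each other and from $\partial\cU$, and $|z_i(t)-z_j(t)|\ge8\delta$ for $i\ne j$ and $t\le T$. Let
\[
T_\eps=\sup\big\{t\in[0,T]:\ \supp\omega_I(\cdot,s)\subset\{\dist(\cdot,\Gamma_I)\le\delta\}\text{ for all }s\le t\text{ and all }I\big\}>0,
\]
and
\[
\Lambda_I(x,t)=\int\ell(x,y)|\omega_I(y,t)|\,\dd y\in[0,CL].
\]

\begin{lemme}\label{lem:basic}
Let $t\le T_\eps$. On the support of $\omega_I$,
\begin{equation}\label{eq:v}
v=-\frac{\sigma_I}{2}\Lambda_I\nabla^\perp a+\int k(\cdot,y)\omega_I(y)\,\dd y+\mathcal O(1).
\end{equation}
For every smooth function $\phi(x,t)$ independent of $\eps$,
\begin{equation}\label{eq:weak}
\ddt\int\phi\,|\omega_I|=\int\Big(\partial_t\phi-\frac{\sigma_I\Lambda_I}{2L}\nabla^\perp a\cdot\nabla\phi\Big)|\omega_I|+\mathcal O\Big(\frac1L\Big).
\end{equation}
Moreover,
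\begin{equation}\label{eq:en}
\iint a(x)\ell(x,y)\,|\omega||\omega|=L\sum_i\gamma_i^2a(z_{i,0})+\mathcal O(1).
\end{equation}
The constants depend on $T$ only through $\delta$ and $\phi$.
\end{lemme}

\begin{proof}
The contributions to $v$ of $S$ and of the other groups are bounded, so \eqref{eq:v} follows from \eqref{eq:k} and \eqref{eq:ell}. To get \eqref{eq:weak}, insert \eqref{eq:v} in \eqref{eq:transport}, symmetrize the term containing $k$, and use \eqref{eq:sym} with $Y=\nabla\phi$. Both $\cG$ and $\ell$ are bounded on pairs of points from different groups. By \eqref{eq:ell}, the left side of \eqref{eq:en} therefore equals $-\iint\cG\,\omega\omega+\mathcal O(1)$, and by Lemma~\ref{lem:energy} it suffices to evaluate it at $t=0$. At that time $L-\ln2\le\ell\le L$ and $a=a(z_{i,0})+\mathcal O(\eps)$ on the $i$-th blob, and $\ell$ is bounded between different blobs.
\end{proof}

\section{Groups of vortices of one sign}\label{sec:groups}

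\subsection{Estimates on the energy}

Fix $\chi\in C_c^\infty(B(0,2\delta);[0,1])$ with $\chi=1$ on $B(0,\delta)$, and let $\chi_i(x,t)=\chi(x-z_i(t))$. For $t\le T_\eps$ we set
\[
w_i=\chi_i|\omega|\quad(1\le i\le N),\qquad w_0=|\omega|-\sum_{i=1}^Nw_i\ge0,\qquad m_i=\int w_i .
\]
If $i$ belongs to the group $I$, then $w_i=\chi_i|\omega_I|$, and we write $\Lambda_i=\Lambda_I$. We define
\begin{gather*}
Q=\sum_{i=1}^N\Big(\big|m_i-|\gamma_i|\big|+\Big|\int(a-a(z_i))w_i\Big|+\Big|\int(x-z_i)w_i\Big|\Big),\\
\cE=\sum_{i=1}^N\iint(L-\ell)\,w_iw_i,\qquad M_i=\int|x-z_i|\,w_i .
\end{gather*}

\begin{lemme}\label{lem:Q}
For $t\le T_\eps$ and $1\le i\le N$,
\[
m_0+\frac{\cE}{L}+M_i+\int\Big|\frac{\Lambda_i}{L}-|\gamma_i|\Big|\,w_i\le C\Big(Q+\frac1L\Big).
\]
\end{lemme}

\begin{proof}
First, $m_0=\sum_{i\ge1}(|\gamma_i|-m_i)\le Q$. We expand $|\omega|=\sum_{i\ge0}w_i$ in \eqref{eq:en}. The terms containing $w_0$ are at most $CLm_0$, and those containing $w_iw_j$ with $1\le i<j$ are bounded. Thus
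\[
L\sum_{i\ge1}\gamma_i^2a(z_i)\le\sum_{i\ge1}\Big(Lm_i\int a\,w_i-\iint a(x)(L-\ell)\,w_iw_i\Big)+C(1+LQ).
\]
Since $m_i\int a\,w_i=\gamma_i^2a(z_i)+\mathcal O(Q)$ and $a\ge1/(2\pi)$, we obtain $\cE\le C(1+LQ)$.

Next, $m_i(x-z_i)=\int(x-y)w_i(y)\,\dd y+\int(y-z_i)w_i(y)\,\dd y$. With \eqref{eq:xy} this gives
\[
m_iM_i\le\iint|x-y|\,w_iw_i+CQ\le C(Q+1/L).
\]
As $M_i\le C$, we have $|\gamma_i|M_i\le m_iM_i+CQ$, which proves the bound on $M_i$. Finally, on the support of $w_i$,
\[
\Lambda_i(x)=Lm_i-\int(L-\ell(x,y))\,w_i(y)\,\dd y+\mathcal O(1+Lm_0).
\]
The last bound follows by integration against $w_i$.
\end{proof}

\subsection{Weak localization}

\begin{prop}\label{prop:weak}
For $t\le T_\eps$ we have $Q\le C/L$ and $\cE\le C$. Moreover there are points $y_i(t)$ such that
\begin{equation}\label{eq:yi}
|y_i-z_i|\le\frac CL,\qquad\int_{|x-y_i|\ge\sqrt\eps}w_i\le\frac CL .
\end{equation}
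In particular, Theorem~\ref{theo:main}$(i)$ holds on $[0,T_\eps]$.
\end{prop}

\begin{proof}
We apply \eqref{eq:weak} to $\phi=f\chi_i$, where $f$ is $1$, or $a-a(z_{i,0})$, or a component of $x-z_i(t)$. Since $\Lambda_i/L$ is bounded, the terms in which a derivative falls on $\chi_i$ are at most
\[
C\int_{\delta\le|x-z_i|\le2\delta}|\omega|\le C\Big(\frac{M_i}\delta+m_0\Big).
\]
For the first two choices of $f$ the other terms of the integral vanish, because $\nabla^\perp a\cdot\nabla a=0$. For $f=x-z_i$ they equal
\[
\frac{\sigma_I}2\int\Big(|\gamma_i|\nabla^\perp a(z_i)-\frac{\Lambda_i}L\nabla^\perp a(x)\Big)w_i=\mathcal O\Big(M_i+\int\Big|\frac{\Lambda_i}L-|\gamma_i|\Big|w_i\Big).
\]
By Lemma~\ref{lem:Q}, $Q(t)\le Q(0)+C\int_0^t(Q+1/L)$. As $Q(0)=\mathcal O(\eps)$, Gronwall's inequality gives $Q\le C/L$. Then $\cE\le C$ and $m_0+M_i\le C/L$.

It follows that $\iint_{|x-y|\ge\sqrt\eps}w_iw_i\le2\cE/L\le C/L$. Averaging in $y$, we find a point $y_i$ satisfying the second bound of \eqref{eq:yi}. The first one follows from $\frac12|\gamma_i|\,(|y_i-z_i|-\sqrt\eps)\le M_i$.
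\end{proof}

\subsection{A confinement lemma}

The next lemma gives a condition under which a barrier for the velocity of the cores remains a barrier when the rest of the vorticity is taken into account.

\begin{lemme}\label{lem:conf}
There is a constant $C_0$, depending only on $h$ and $\cU$, with the following property. Let $\omega'$ be a sum of some of the $\omega_i$, all of the same sign. Let $t_1,m>0$, $\beta\ge0$ and $0<R\le1$. For $t\le t_1$, let $\cC(t)$ be a measurable set such that $\int_{\cC(t)^c}|\omega'|\le m$, and put
\[
\tilde u=\frac1L\Big(v-\int_{\cC(t)^c}k(\cdot,y)\omega'(y)\,\dd y\Big).
\]
Let $\zeta\in C^1(\R^2\times[0,t_1])$ be $C^2$ in $x$, with $|\nabla\zeta|\le R^{-1}$ and $|\nabla^2\zeta|\le R^{-2}$. Assume that
\begin{itemize}
\item[(a)] $\zeta(\cdot,0)<0$ on $\supp\omega'(\cdot,0)$, and $\zeta(\cdot,t)<0$ on $\cC(t)$;
\item[(b)] $\partial_t\zeta+\tilde u\cdot\nabla\zeta\le\beta$ on $\supp\omega'(\cdot,t)\cap\{0\le\zeta\le2\}$;
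\item[(c)] $t_1\Big(\beta+\dfrac{C_0m}{LR^2}\Big)\le1$.
\end{itemize}
Then $\zeta(\cdot,t)\le2$ on $\supp\omega'(\cdot,t)$ for every $t\le t_1$.
\end{lemme}

\begin{proof}
In this proof the constants $C$ depend only on $h$ and $\cU$. Let
\[
\hat\zeta=\zeta-\Big(\beta+\frac{C_0m}{LR^2}\Big)t,\qquad s_n=1-2^{-n},\qquad\mu_n=\sup_{t\le t_1}\int_{\{\hat\zeta\ge s_n\}}|\omega'| .
\]
By (c), $\zeta-1\le\hat\zeta\le\zeta$. We prove by induction that $\mu_n\le4^{-n}m$. This implies $\hat\zeta\le1$ on the support, hence the lemma. The case $n=0$ holds because $\{\hat\zeta\ge0\}\subset\cC(t)^c$.

Assume the bound up to rank $n$. Let $f$ be smooth and non-decreasing, with $f=0$ on $(-\infty,s_n+2^{-n-2}]$, $f=1$ on $[s_{n+1},\infty)$, $|f'|\le C2^n$ and $|f''|\le C4^n$. Let $\phi=f(\hat\zeta)$. We write $v/L=\tilde u+u_{\rm far}+u_{\rm near}$, where
\[
u_{\rm far}=\frac1L\int_{\cC(t)^c\cap\{\hat\zeta<s_n\}}k(\cdot,y)\omega'(y)\,\dd y,\qquad u_{\rm near}=\frac1L\int_{\{\hat\zeta\ge s_n\}}k(\cdot,y)\omega'(y)\,\dd y .
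\]
Let $x\in\supp\omega'$ be such that $f'(\hat\zeta(x))\ne0$. Then $0\le\zeta(x)\le2$. The bound on $\nabla\zeta$ shows that $|x-y|\ge R/4$ if $\hat\zeta(y)<0$, and that $|x-y|\ge2^{-j-3}R$ if $s_j\le\hat\zeta(y)<s_{j+1}$ with $j<n$. Therefore
\[
|u_{\rm far}(x)|\le\frac C{LR}\Big(m+\sum_{j<n}2^j\mu_j\Big)\le\frac{Cm}{LR}.
\]
If $C_0$ is large enough, (b) then gives $\partial_t\phi+(\tilde u+u_{\rm far})\cdot\nabla\phi\le0$ on $\supp\omega'$. Since $\nabla\phi$ vanishes outside $\{\hat\zeta\ge s_n\}$, the remaining term can be symmetrized. By \eqref{eq:transport} and \eqref{eq:sym},
\[
\ddt\int\phi\,|\omega'|\le\frac1L\Big|\iint_{\{\hat\zeta\ge s_n\}^2}\nabla\phi(x)\cdot k(x,y)\,|\omega'||\omega'|\Big|\le\frac{C4^n}{LR^2}\,\mu_n^2 .
\]
The integral $\int\phi|\omega'|$ vanishes at $t=0$ by (a). Using (c), we get
\[
\mu_{n+1}\le\frac{Ct_1m}{LR^2}\,4^{-n}m\le\frac C{C_0}\,4^{-n}m\le4^{-n-1}m
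\]
for $C_0$ large enough, independently of $n$.
\end{proof}

\subsection{Localization near the trajectories}

\begin{prop}\label{prop:arcs}
We have $T_\eps=T$. For every group $I$ and every $t_1\le T$, the support of $\omega_I(\cdot,t_1)$ lies within a distance $C\ln L/L$ of $\Gamma=\bigcup_{i\in I}z_i([0,t_1])$ if $\Gamma_I\neq\{0\}$, and within a distance $CL^{-1/3}$ if $\Gamma_I=\{0\}$.
\end{prop}

\begin{proof}
It suffices to prove the bounds for $t_1\le T_\eps$, since they imply $T_\eps=T$ by continuity of the flow. We apply Lemma~\ref{lem:conf} to $\omega'=\omega_I$, with $\cC(t)=\bigcup_{i\in I}B(z_i(t),C/L)$ and $m=C/L$ given by Proposition~\ref{prop:weak}. For $R\in[\ln L/L,1]$, let
\[
g(x,t)=\sum_{i\in I}\big(R^2+|x-z_i(t)|^2\big)^{-1/2}.
\]
Let $x\in\supp\omega_I(\cdot,t)$ with $\dist(x,\Gamma)\ge R$ and $t\le t_1$. Then $|x-y|\ge|x-z_i(t)|/2\ge1/L$ for $y\in B(z_i(t),C/L)$, so that $\Lambda_I(x)\le C\ln L+Lm\le C\ln L$. By \eqref{eq:v} and \eqref{eq:kbounds},
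\begin{equation}\label{eq:utilde}
|\tilde u(x,t)|\le\frac{C_1}L\big(g(x,t)+\ln L\big),
\end{equation}
with $C_1$ independent of $R$ and $t_1$. Let $d$ be a mollification of $\dist(\cdot,\Gamma)$ such that $|d-\dist(\cdot,\Gamma)|\le R$, $|\nabla d|\le1$ and $|\nabla^2d|\le C/R$.

Assume first that $\Gamma_I\neq\{0\}$. We take $R=(1+2C_1T)\ln L/L$ and
\[
\Pi(x,t)=\frac{2C_1}L\int_0^tg(x,s)\,\dd s .
\]
Each $z_i$, $i\in I$, moves on a circle with constant non-zero speed. Hence the set $\{t\le T:|x-z_i(t)|\le s\}$ has measure at most $Cs$, for all $x$ and $s>0$. Summing over dyadic values of $s$ we find, for $\eps$ small,
\[
0\le\Pi\le\frac{C\ln L}L,\qquad|\nabla\Pi|\le\frac C{LR}\le1,\qquad|\nabla^2\Pi|\le\frac C{LR^2}\le\frac1R .
\]
Let $\zeta=(d-2R-\Pi)/(C_2R)$, where the numerical constant $C_2\ge2$ is chosen so that $|\nabla\zeta|\le R^{-1}$ and $|\nabla^2\zeta|\le R^{-2}$. On $\{\zeta\ge0\}$ we have $\dist(\cdot,\Gamma)\ge R$. This gives (a), and by \eqref{eq:utilde}
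\[
C_2R\,(\partial_t\zeta+\tilde u\cdot\nabla\zeta)\le-\frac{2C_1}Lg+2|\tilde u|\le\frac{2C_1\ln L}L
\]
on $\supp\omega_I\cap\{\zeta\ge0\}$. So (b) holds with $\beta=1/(2T)$, and (c) holds because $m/(LR^2)\to0$. The conclusion $\zeta\le2$ is the desired bound.

If $\Gamma_I=\{0\}$, we take the same $\zeta$ with $R=L^{-1/3}$ and $\Pi=0$. By \eqref{eq:utilde}, (b) holds with $\beta=C/(LR^2)\to0$, and we conclude in the same way.
\end{proof}

\section{Single vortex in an exterior field}\label{sec:single}

In this section we prove the following result, which treats one circle at a time.

\begin{prop}\label{prop:strong}
There is $\kappa\in(0,1]$, depending only on $h$, $\cU$ and the $\gamma_i$, with the following property. Let $r\ge0$ and $\mathcal I=\{i:|z_{i,0}|=r\}$. Assume that for every $i\in\mathcal I$ we are given $\lambda_i>0$ such that
\begin{equation}\label{eq:lambda}
TD_i\le\kappa\lambda_i^2,\qquad r\lambda_i\le\kappa .
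\end{equation}
Then, for $\eps$ small enough, $t\le T$ and $i\in\mathcal I$,
\[
\diam\supp\omega_i(\cdot,t)\le\frac{\lambda_i}L,\qquad\supp\omega_i(\cdot,t)\subset B\Big(z_i(t),\frac CL\Big).
\]
\end{prop}

From now on $C$, $\mathcal O$ and $o$ may depend on the $\lambda_i$, but $C_*$ does not.

\subsection{Preliminary computations}

Let $t_\eps\in(0,T]$ be the largest time up to which $\diam\supp\omega_i\le\lambda_i/L$ for all $i\in\mathcal I$. We work on $[0,t_\eps]$. Let $i\in\mathcal I$. By Proposition~\ref{prop:weak}, the support of $\omega_i$ meets one of the balls $B(z_j,C/L)$, hence is contained in it for a larger $C$. By continuity in time, $j=i$. The indices outside $\mathcal I$ belong to other groups. Thus all the $\omega_j$, $j\neq i$, vanish in $B(z_i,4\delta)$, and $w_i=|\omega_i|$. It remains to show that $t_\eps=T$.

We fix $i\in\mathcal I$ and drop the index: until the end of the section, $\omega,\gamma,z,\nu,\lambda,D$ stand for $\omega_i,\gamma_i,z_i,\nu_i,\lambda_i,D_i$, and $A=A_{z(t)}$. We may assume $\gamma>0$, since $\omega(x_1,x_2)\mapsto-\omega(x_1,-x_2)$ maps solutions to solutions in the reflected domain and preserves the defects. Note that $a(z)$ is constant in time, and that $\Diff\cT(z)=\varrho A$ with $\varrho>0$ depending only on $r$ and $h$.

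Let $F_{\rm ext}$ be the velocity generated by the other blobs. By interior elliptic regularity, it is bounded in $C^1(B(z(t),\delta))$ uniformly in $t$ and $\eps$. With $\psi=\int G(\cdot,y)\omega(y)\,\dd y$, the total velocity is
\begin{equation}\label{eq:v2}
v=\nabla^\perp\psi+F=\frac{\nabla^\perp a}{2a}\psi+\int k(\cdot,y)\omega(y)\,\dd y+F,\qquad F=F_{\rm ext}+\int\nabla_x^\perp S(\cdot,y)\omega(y)\,\dd y .
\end{equation}
By \eqref{eq:ell}, $\int|G(\cdot,y)|\omega(y)\,\dd y=\mathcal O(L)$. Since $S$ is $C^1$, we have on the support of $\omega$
\begin{equation}\label{eq:F0}
F=F_0(t)+o(1),\qquad\text{where}\quad F_0=F_{\rm ext}(z,t)+\gamma\nabla_x^\perp S(z,z).
\end{equation}
We introduce
\[
\bar b=\frac1\gamma\int x\,\omega,\qquad J=\frac1\gamma\int|x|^2\omega,\qquad E=-\iint G\,\omega\omega=-\int\psi\,\omega .
\]
By \eqref{eq:yi}, the vorticity outside $B(y_i,\sqrt\eps)$ has mass $\mathcal O(1/L)$, and it lies within $\mathcal O(1/L)$ of $y_i$. Hence
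\begin{equation}\label{eq:moments}
\bar b=z+\mathcal O(L^{-1}),\qquad\int|x-\bar b|\,\omega=\mathcal O(L^{-2}),\qquad\gamma\big(J-|\bar b|^2\big)=\int|x-\bar b|^2\omega=\mathcal O(L^{-3}).
\end{equation}
From \eqref{eq:ell} and $\cE\le C$ we also get
\begin{equation}\label{eq:Erough}
E=L\gamma^2a(z)+\mathcal O(1).
\end{equation}

\subsection{Estimates on the energy and on the defect}

\begin{lemme}\label{lem:E}
There is a number $e_\eps=\mathcal O(1)$, independent of time, such that $E=L\gamma^2a(\bar b)+e_\eps+o(1)$.
\end{lemme}

\begin{proof}
We use Lemma~\ref{lem:energy}, in which $v-v'=F_{\rm ext}$, and we write $\nabla_x\cG=\frac{\nabla a}{2a}G-k^\perp+\nabla_xS$. The last two terms contribute $\mathcal O(1/L)$, by \eqref{eq:sym} for the one containing $k$. Thus, by \eqref{eq:Erough},
\[
\ddt\iint\cG\,\omega\omega=\frac1L\int\frac{F_{\rm ext}\cdot\nabla a}{a}\,\psi\,\omega+\mathcal O\Big(\frac1L\Big)=-\gamma^2F_{\rm ext}(z,t)\cdot\nabla a(z)+\mathcal O\Big(\frac1L\Big).
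\]
Moreover $\iint S\,\omega\omega=\gamma^2S(z,z)+o(1)$, and
\[
\ddt S(z,z)=2\nabla_xS(z,z)\cdot\dot z=\gamma\nabla_x^\perp S(z,z)\cdot\nabla a(z).
\]
Since $E=\iint(S-\cG)\,\omega\omega$, we obtain
\[
E(t)-E(0)=\gamma^2\int_0^tF_0\cdot\nabla a(z)\,\dd s+o(1).
\]
On the other hand, \eqref{eq:rot} and the symmetry of $G$ give $\int x\cdot\nabla^\perp\psi\,\omega=0$. Therefore
\begin{equation}\label{eq:J}
\dot J=\frac2{\gamma L}\int x\cdot F\,\omega=\frac2L\big(z\cdot F_0+o(1)\big).
\end{equation}
As $\nabla a(z)=2\alpha'(r^2)z$ and $J=r^2+o(1)$, this yields $L\ddt\alpha(J)=F_0\cdot\nabla a(z)+o(1)$. So $E-L\gamma^2\alpha(J)$ is constant up to $o(1)$. By \eqref{eq:moments} we may replace $\alpha(J)$ by $a(\bar b)$, and by \eqref{eq:Erough} the constant is bounded.
\end{proof}

\begin{lemme}\label{lem:core}
There are disks $\cC(t)$ of radius $L^{-3}$ and a number $m>0$ such that
\[
\int_{\cC(t)^c}\omega\le m,\qquad mL=\frac D\gamma+o(1),\qquad\sup_{y\in\cC(t)}|y-\bar b|\le\frac{2\lambda m}{\gamma L}+\mathcal O(L^{-3}).
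\]
\end{lemme}

\begin{proof}
On the support of $\omega$ we have
\[
\ln|\cT(x)-\cT(y)|=\ln|\varrho A(x-y)|+\mathcal O(1/L),\qquad\sqrt{a(x)a(y)}=a(\bar b)+\mathcal O(|x-\bar b|+|y-\bar b|).
\]
With \eqref{eq:moments}, this gives
\[
-\frac E{a(\bar b)}=\cD_{z(t)}(\omega(\cdot,t))+\iint\ln|x-y|\,\omega^*\omega^*+\gamma^2\ln\varrho+\mathcal O(1/L).
\]
The rearrangement $\omega^*$ does not depend on time. By Lemma~\ref{lem:E}, the left side equals $-L\gamma^2-e_\eps/a(z)+o(1)$. Hence the defect is conserved up to $o(1)$, and $\cD_{z(t)}(\omega(\cdot,t))\le D+o(1)$.

By Lemma~\ref{lem:riesz} and averaging, there is a point $y(t)$ such that
\[
\int\ln^+\frac{|A(x-y(t))|}{2\eps}\,\omega(x)\,\dd x\le\frac D\gamma+o(1).
\]
Outside $\cC(t)=B(y(t),L^{-3})$ the logarithm is at least $L-3\ln L-C$, which gives the first two claims. In particular $\cC(t)$ meets the support of $\omega$, which is therefore contained in $B(y(t),2\lambda/L)$. So $\gamma|\bar b-y(t)|\le\gamma L^{-3}+2\lambda m/L$.
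\end{proof}

\subsection{Estimates on the center of vorticity}

The velocity of $\bar b$ contains a term of order $1/L$ which depends on the shape of the core and may oscillate quickly. We remove it by a small correction of the center.

\begin{lemme}\label{lem:b}
There are $C^1$ functions $b(t),W(t)\in\R^2$ and $\tilde\nu(t)\in\R$ such that
\begin{equation}\label{eq:b}
\dot b=\tilde\nu\,b^\perp+\frac{W+F_0}L+o\Big(\frac1L\Big),
\end{equation}
with $b=\bar b+\mathcal O(L^{-3})$, $|W|+|\dot W|=\mathcal O(1)$ and $|\tilde\nu-\nu|+|\dot{\tilde\nu}|=\mathcal O(1/L)$.
\end{lemme}

\begin{proof}
Let $\tilde\nu=-\gamma\alpha'(J)$, which satisfies the stated bounds by \eqref{eq:moments} and \eqref{eq:J}. By \eqref{eq:moments} and Lemma~\ref{lem:E},
\[
\frac1{\gamma L}\int\frac{\nabla^\perp a}{2a}\psi\,\omega=-\frac E{\gamma L}\frac{\nabla^\perp a(\bar b)}{2a(\bar b)}+\mathcal O(L^{-2})=\tilde\nu\,\bar b^\perp+\frac{W_1}L+o\Big(\frac1L\Big),\qquad W_1=-\frac{e_\eps\nabla^\perp a(z)}{2\gamma a(z)} .
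\]
So \eqref{eq:v2} and \eqref{eq:F0} give
\begin{equation}\label{eq:bbar}
\dot{\bar b}=\tilde\nu\,\bar b^\perp+\frac{W_1+F_0}L+\frac1{2\gamma L}\iint\big(k(x,y)+k(y,x)\big)\,\omega\omega+o\Big(\frac1L\Big).
\end{equation}
For $x\neq y$ in the support and $\xi=x-y$, Taylor's formula at $z$ in \eqref{eq:k} yields
\[
k(x,y)=k_z(\xi)+\mathcal O\Big(\frac1{L|\xi|}\Big),\qquad k(x,y)+k(y,x)=\frac{q_z(\xi)}{|A\xi|^2}+\mathcal O\Big(\frac1L\Big).
\]
Here $k_z(\xi)=a(z)(A^2\xi)^\perp/|A\xi|^2$, and $q_z$ is an $\R^2$-valued quadratic form depending smoothly on $z$.

Let $p$ be a scalar quadratic form and $\eta=A\xi$. As $A$ is symmetric with determinant one,
\[
\nabla_\xi\big(p(A\xi)\big)\cdot(A^2\xi)^\perp=\eta^\perp\cdot\nabla p(\eta).
\]
The operator $\eta^\perp\cdot\nabla$ is a bijection of the space of traceless quadratic forms, and every quadratic form is the sum of a traceless one and a multiple of $|\eta|^2$. Applying this to each component of $q_z$, we find a vector $c_z$ and an $\R^2$-valued quadratic form $P_z$, both smooth in $z$, such that
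\[
\frac{q_z(\xi)}{|A\xi|^2}=c_z+\Diff P_z(\xi)\,k_z(\xi).
\]
We define
\[
b=\bar b-\frac1\gamma\int P_{z(t)}(x-\bar b)\,\omega,\qquad W=W_1+\frac\gamma2c_{z(t)} .
\]
The bounds on $b-\bar b$, $W$ and $\dot W$ are clear. We differentiate the last integral by \eqref{eq:transport}. Since $\dot z$, $\dot{\bar b}$, $\psi/L$ and $F$ are bounded, \eqref{eq:moments} shows that all terms are $\mathcal O(L^{-2})$, except the one containing $k$. As $\Diff P_z$ is linear, this term equals, after symmetrization,
\begin{multline*}
\frac1{2L}\iint\Big(\Diff P_z(x-y)\,k(x,y)+\Diff P_z(y-\bar b)\big(k(x,y)+k(y,x)\big)\Big)\omega\omega\\
=\frac1{2L}\iint\Diff P_z(x-y)\,k_z(x-y)\,\omega\omega+\mathcal O(L^{-2}).
\end{multline*}
Dividing by $\gamma$ and subtracting from \eqref{eq:bbar}, we obtain \eqref{eq:b}.
\end{proof}

\subsection{Strong localization}

Let $n_0=\sup_{y\in\cU}\|A_y\|=\sup_{y\in\cU}\|A_y^{-1}\|$. We use the rescaled variable
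\begin{equation}\label{eq:eta}
\eta=\frac{n_0L}\lambda A(x-b),\qquad\text{for which}\qquad\frac{\lambda|\eta|}{n_0^2L}\le|x-b|\le\frac{\lambda|\eta|}L,
\end{equation}
and the annulus $\cA(t)=\{x:e^{-7}\le|\eta|\le e^{-1}\}$. If all the vorticity were at $b$, the rescaled velocity and the stream function in the moving frame would be approximately
\begin{gather*}
V(x,t)=\frac1L\big(\gamma\nabla_x^\perp G(x,b)+F_0\big),\\
\Theta(x,t)=\gamma G(x,b)+\gamma a(b)\ln L-\frac{L\tilde\nu}2\big(|x|^2-|b|^2\big)+W^\perp\cdot(x-b).
\end{gather*}

\begin{lemme}\label{lem:Theta}
On $\cA(t)$ we have $\partial_t\Theta+V\cdot\nabla\Theta=o(1)$, and
\begin{equation}\label{eq:shape}
\Xi:=\frac{\Theta}{\gamma a(z)}-\ln\frac{\varrho\lambda}{n_0}=\ln|\eta|+\frac{L\,z\cdot(x-b)}{2(r^2+h^2)}+o(1),
\end{equation}
where the last remainder tends to zero in $C^2$ with respect to $\eta$.
\end{lemme}

\begin{proof}
By definition, $V=L^{-1}\nabla^\perp\Theta+\tilde\nu x^\perp+(W+F_0)/L$. We regard $\Theta$ as a function of $(x,b,\tilde\nu,W)$. On $\cA(t)$, the distance $|x-b|$ is of order $1/L$, so that $\nabla_b\Theta=\mathcal O(L)$, $\partial_{\tilde\nu}\Theta=\mathcal O(1)$ and $\nabla_W\Theta=\mathcal O(1/L)$. By Lemma~\ref{lem:b},
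\[
\partial_t\Theta+V\cdot\nabla\Theta=\tilde\nu\,(x^\perp\cdot\nabla_x+b^\perp\cdot\nabla_b)\Theta+\frac{W+F_0}L\cdot(\nabla_x+\nabla_b)\Theta+o(1).
\]
By \eqref{eq:rot}, the first term equals $\tilde\nu\,W\cdot(x-b)=\mathcal O(1/L)$. By \eqref{eq:k} and the last bound of \eqref{eq:kbounds}, $(\nabla_x+\nabla_b)G(x,b)=\mathcal O(\ln L)$. Hence $(\nabla_x+\nabla_b)\Theta=\mathcal O(\ln L)$, and the second term is $\mathcal O(\ln L/L)$.

For \eqref{eq:shape}, we note that the expansions
\begin{gather*}
L\big(\cT(x)-\cT(b)\big)=\frac{\varrho\lambda}{n_0}\eta+\mathcal O(1/L),\qquad\sqrt{a(x)a(b)}=a(b)+\mathcal O(1/L),\\
\frac{L\tilde\nu}2\big(|x|^2-|b|^2\big)=L\nu\,z\cdot(x-b)+\mathcal O(1/L),\qquad W^\perp\cdot(x-b)=\mathcal O(1/L)
\end{gather*}
hold in $C^2$ with respect to $\eta$. It remains to use $a(b)=a(z)+\mathcal O(1/L)$ and $-\nu/(\gamma a(z))=1/(2(r^2+h^2))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
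We require $\kappa\le\min(1,h^2)$. By \eqref{eq:lambda} and \eqref{eq:eta}, the linear term in \eqref{eq:shape} is then at most $|\eta|/2$ in absolute value. So $|\Xi-\ln|\eta||\le1/2$ on $\cA(t)$ for small $\eps$.

Fix a smooth non-decreasing function $f$ with $f(s)=s$ on $[-\frac14,\frac94]$, which is constant on $(-\infty,-\frac12]$ and on $[\frac52,\infty)$. Let $\zeta=f(\Xi+5)$ on $\cA(t)$. This function is a negative constant for $|\eta|\le e^{-6}$, and a constant larger than $2$ for $|\eta|\ge e^{-2}$. We extend it to $\R^2$ by these constants. By \eqref{eq:shape}, it satisfies the derivative bounds of Lemma~\ref{lem:conf} with $R=\lambda/(C_*L)$.

We apply that lemma to $\omega$ on $[0,t_\eps]$, with $\cC(t)$ and $m$ from Lemma~\ref{lem:core}. Condition (a) holds because $\cC(t)$ lies within $\mathcal O(L^{-2})$ of $b(t)$, and so does the support at $t=0$. To check (b), let $x\in\cA(t)\cap\supp\omega$. By \eqref{eq:v2},
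\begin{align*}
L(\tilde u-V)(x)={}&\int_{\cC(t)}\big(\nabla_x^\perp G(x,y)-\nabla_x^\perp G(x,b)\big)\omega(y)\,\dd y-\nabla_x^\perp G(x,b)\int_{\cC(t)^c}\omega\\
&+\frac{\nabla^\perp a(x)}{2a(x)}\int_{\cC(t)^c}G(x,y)\omega(y)\,\dd y+F(x)-F_0 .
\end{align*}
Since $|x-b|\ge\lambda/(C_*L)$, the first two terms are bounded by $C_*mL/\lambda+o(1)$, thanks to \eqref{eq:kbounds} and Lemma~\ref{lem:core}. For the third one, \eqref{eq:ell} and the Cauchy--Schwarz inequality give
\[
\int_{\cC(t)^c}|G(x,y)|\,\omega(y)\,\dd y\le C_*m(1+L)+C\sqrt m=C_*mL+o(1),
\]
while $|\nabla a(x)|\le C_*r+o(1)\le C_*/\lambda+o(1)$. Finally $F(x)-F_0=o(1)$ by \eqref{eq:F0}. Thus
\[
L|\tilde u-V|\le\frac{C_*D}\lambda+o(1).
\]
Near the set $\{0\le\zeta\le2\}$ we have $\zeta=\Xi+5$. Lemma~\ref{lem:Theta} and the bound $|\nabla\zeta|\le C_*L/\lambda$ then give (b) with $\beta=C_*D/\lambda^2+o(1)$. We also have $m/(LR^2)\le C_*D/\lambda^2+o(1)$. Hence
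\[
t_\eps\Big(\beta+\frac{C_0m}{LR^2}\Big)\le\frac{C_*TD}{\lambda^2}+o(1)\le C_*\kappa+o(1),
\]
and (c) holds for small $\eps$ once $\kappa\le1/(2C_*)$.

We conclude that $\zeta\le2$ on the support of $\omega$, so that $|\eta|\le e^{-2}$ there. By \eqref{eq:eta}, the diameter of the support is at most $2e^{-2}\lambda/L<\lambda/(2L)$ on $[0,t_\eps]$. This holds for every $i\in\mathcal I$, so $t_\eps=T$ by continuity of the flow.
\end{proof}

\section{End of the proof of Theorem~\ref{theo:main} and complements}\label{sec:end}

By Proposition~\ref{prop:arcs} we have $T_\eps=T$, so $(i)$ follows from Proposition~\ref{prop:weak}. Proposition~\ref{prop:arcs} also gives $(ii)$, except for a vortex located at the origin. For such a vortex, \eqref{eq:lambda} holds with $r=0$ and $\lambda_i$ large, and Proposition~\ref{prop:strong} confines it to $B(0,C/L)$.

For $(iii)$, let $c=\kappa^3$ and assume \eqref{eq:small}. Then \eqref{eq:lambda} holds with $\lambda_i=\sqrt{TD_i/\kappa}\le\sqrt{TD_i/c}$ if $D_i>0$, and with every small $\lambda_i>0$ if $D_i=0$. We apply Proposition~\ref{prop:strong} on each circle, which completes the proof of Theorem~\ref{theo:main}.\qed

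\subsection{Optimality of the rate and of the time}

\emph{The radius in $(i)$ cannot be replaced by $o(1/L)$.} Take $N=1$, $z_{1,0}\ne0$ and a family $\omega_0^\eps$ satisfying \eqref{hyp}. The family $\tilde\omega_0^{2\eps}:=\omega_0^\eps$ satisfies \eqref{hyp} with $4M_0$ in place of $M_0$. The two solutions differ only by the scaling of time: $\tilde\omega^{2\eps}(\cdot,T')=\omega^\eps(\cdot,T)$ for $T'=(1-\ln2/L)T$. But
\[
|z_1(T)-z_1(T')|\sim\frac{|\nu_1||z_{1,0}|\,T\ln2}L .
\]
Two balls of radius $o(1/L)$ centered at these points are disjoint, and cannot both contain most of the vorticity. So the improved statement fails for at least one of the two families.

\medskip

\emph{The condition $T<T_*$ cannot be removed.} Let $\cU$ be a disk centered at $0$ and $N=2$. Take $\gamma_1>0$, $z_{1,0}$ in the upper half-disk, and $\omega_{2,0}(x_1,x_2)=-\omega_{1,0}(x_1,-x_2)$. By uniqueness the solution is odd in $x_2$, so the flow preserves both half-disks, and $\omega\le0$ in the lower one at all times. Here $T_*$ is the time at which $z_1$ reaches the axis $\{x_2=0\}$. Just after $T_*$, the point $z_1(t)$ lies in the lower half-disk, and $(i)$ fails.

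\subsection{Longer times for distinct radii}

\begin{prop}
Assume that the circles $\{|x|=|z_{i,0}|\}$ are pairwise distinct and contained in $\cU$. There is a constant $C$ such that, for $\eps$ small enough, every $i$ and every $t\ge0$,
\[
\int|x-z_i(t)|\,|\omega_i(x,t)|\,\dd x\le C\,\frac{(1+t)^2}{|\ln\eps|}.
\]
\end{prop}

\begin{proof}
Since $\cU$ is bounded, we may assume $t\le\sqrt L$. We take for the sets $\Gamma_I$ the full circles, and fix $\delta$ accordingly. Lemma~\ref{lem:basic} holds, with constants independent of time, as long as each $\omega_i$ stays within $\delta$ of its circle. We apply Lemma~\ref{lem:conf} to $\omega_i$, with $\cC(t)=\emptyset$, $m=|\gamma_i|$, and a fixed smooth radial function $\zeta$ equal to $-1$ near the circle and to $3$ at distance at least $\delta/2$ from it. As $\nabla^\perp a\cdot\nabla\zeta=0$, \eqref{eq:v} gives $\beta=\mathcal O(1/L)$. By continuity, the supports stay within $\delta/2$ of the circles for $t\le\sqrt L$.

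Let $s=(1+t)/L$ and let $\bar b_i$ be the center of mass of $\omega_i$. By \eqref{eq:weak} with $\phi=a$, we have $\int a|\omega_i|=|\gamma_i|a(z_{i,0})+\mathcal O(s)$. Then \eqref{eq:en} gives $\iint(L-\ell)|\omega_i||\omega_i|=\mathcal O(Ls)$. With \eqref{eq:xy}, we deduce
\[
\int\Big|\frac{\Lambda_i}L-|\gamma_i|\Big|\,|\omega_i|+\int|x-\bar b_i|\,|\omega_i|+|a(\bar b_i)-a(z_{i,0})|=\mathcal O(s).
\]
Since $\nabla^\perp a(x)=x^\perp/(4\pi^2h^2a(x))$, \eqref{eq:weak} with $\phi=x$ yields $\dot{\bar b}_i=\nu_i\bar b_i^\perp+\mathcal O(s)$. As $\dot z_i=\nu_iz_i^\perp$ and rotations are isometries, $|\bar b_i-z_i|\le\eps+C(1+t)^2/L$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemme}\label{lem:riesz}
Let $f\ge0$ be bounded and compactly supported, with $\int f=\gamma$ and $|\{f>0\}|\le\pi\eps^2$. Then
\[
\cD_z(f)\ge\iint\ln^+\frac{|A_z(x-y)|}{2\eps}\,ff\ge0 .
\]
If moreover $f\le M_0\eps^{-2}$ and $f$ is supported in a disk of radius $\eps$, then $\cD_z(f)\le\gamma^2\ln(2\|A_z\|)+\frac\pi2M_0\gamma$.
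\end{lemme}

\begin{proof}
Since $\det A_z=1$, the function $f\circ A_z^{-1}$ has rearrangement $f^*$, which is supported in $\overline B(0,\eps)$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} gives
\[
\iint\ln^+\frac{2\eps}{|A_z(x-y)|}\,ff\le\iint\ln^+\frac{2\eps}{|x-y|}\,f^*f^*=-\iint\ln\frac{|x-y|}{2\eps}\,f^*f^* .
\]
The first claim follows from $\ln s=\ln^+s-\ln^+(1/s)$. For the second one, we have $|A_z(x-y)|\le2\|A_z\|\eps$ on the support of $f$, and
\[
\int\ln\frac\eps{|x-y|}\,f^*(y)\,\dd y\le\frac{M_0}{\eps^2}\int_{\R^2}\ln^+\frac\eps{|y|}\,\dd y=\frac\pi2M_0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMY} A. Averkiou, M. Musso, F. Yu, Clustered vortex helices with compactly supported cross-sectional vorticity in the 3D Euler equations, arXiv:2604.09546.

\bibitem{BCM0} D. Benedetto, E. Caglioti, C. Marchioro, On the motion of a vortex ring with a sharply concentrated vorticity, \emph{Math. Methods Appl. Sci.} 23 (2000).

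\bibitem{BCM} P. Butt\`a, G. Cavallaro, C. Marchioro, Global time evolution of concentrated vortex rings, \emph{Z. Angew. Math. Phys.} 73 (2022).

\bibitem{BCM2} P. Butt\`a, G. Cavallaro, C. Marchioro, Leapfrogging vortex rings as scaling limit of Euler equations, arXiv:2310.00732.

\bibitem{CFQW} D. Cao, J. Fan, G. Qin, J. Wan, Dynamics and leapfrogging phenomena of multiple helical vortices for 3D incompressible Euler equations, arXiv:2505.12240.

\bibitem{CFW} D. Cao, J. Fan, G. Wang, An improved bound on the support diameter of nonnegative planar Euler vorticity, arXiv:2609.16869.

\bibitem{CaoWan} D. Cao, J. Wan, Helical vortices with small cross-section for 3D incompressible Euler equation, arXiv:2206.00201.

\bibitem{CaoWang} D. Cao, G. Wang, Global persistence of nearly radial concentrated vortices in a bounded domain, arXiv:2609.00645.

\bibitem{DaRios} L. S. Da Rios, Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque, \emph{Rend. Circ. Mat. Palermo} 22 (1906).

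\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso, J. Wei, Travelling helices and the vortex filament conjecture in the incompressible Euler equations, \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\bibitem{DLM} M. Donati, C. Lacave, E. Miot, Dynamics of helical vortex filaments in non viscous incompressible flows, arXiv:2403.00389.

\bibitem{ET} B. Ettinger, E. S. Titi, Global existence and uniqueness of weak solutions of three-dimensional Euler equations with helical symmetry in the absence of vorticity stretching, \emph{SIAM J. Math. Anal.} 41 (2009).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GM} I. Guerra, M. Musso, Cluster of vortex helices in the incompressible 3d Euler equations, arXiv:2304.14025.

\bibitem{GJZ} D. Guo, I.-J. Jeong, L. Zhao, Global dynamics of a single vortex ring, arXiv:2602.20131.

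\bibitem{GZ} D. Guo, L. Zhao, Long time dynamics for helical vortex filament in Euler flows, arXiv:2403.09071.

\bibitem{HLM} L. E. Hientzsch, C. Lacave, E. Miot, Dynamics of several point vortices for the lake equations, arXiv:2207.14680.

\bibitem{JSeis} R. L. Jerrard, C. Seis, On the vortex filament conjecture for Euler flows, \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{JSmets} R. L. Jerrard, D. Smets, Leapfrogging vortex rings for the three dimensional Gross--Pitaevskii equation, \emph{Ann. PDE} 4 (2018).

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Meyer} D. Meyer, Long time confinement of multiple concentrated vortices, arXiv:2506.01477.

\bibitem{Tur} B. Turkington, On the evolution of a concentrated vortex in an ideal fluid, \emph{Arch. Ration. Mech. Anal.} 97 (1987).

\end{thebibliography}

\end{document}
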